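\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\spann{\operatorname{span}}
\def\XX{\overline{X}}

\title{Hypercyclic operators on inductive limits of Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin determined which inductive limits of sequences of separable
Banach spaces support a hypercyclic operator. We characterize this
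property for all LF-spaces whose topology is not weak, in terms of
almost invariant subspaces. For LB-spaces and for strict LF-spaces we
show that it implies the existence of a hereditarily hypercyclic
operator. In particular, every countably infinite direct sum of
separable infinite dimensional Fr\'echet spaces supports a chaotic
hereditarily hypercyclic operator, which answers a question of
Shkarin. We also show that for LF-spaces no criterion in terms of the
isomorphism types of the steps and their quotients is possible, and we
construct a separable infinite dimensional metrizable LF-space with no
cyclic and no transitive operators.
\end{abstract}

\section{Introduction}

Throughout, the scalar field $\K$ is $\R$ or $\C$, locally convex
spaces are Hausdorff, and an {\it operator} is a continuous linear map.
We put $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The space of operators
from $X$ to $Y$ is $L(X,Y)$, with $L(X)=L(X,X)$ and $X'=L(X,\K)$. The
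dual of $T$ is $T'$, and $f\otimes y$ is the map $x\mapsto f(x)y$.
Subspaces are linear but need not be closed. A subspace $V$ is {\it
finite dimensional modulo} a subspace $Y$ if $V\subseteq Y+F$ for some
finite dimensional $F$. Recall that $Y+F$ is closed whenever $Y$ is; the
same holds for the topology given by a single seminorm. We write
$\omega=\K^\N$, and $\omega^{(\N)}$ is the locally convex direct sum of
countably many copies of $\omega$. The topology of a locally convex
space is {\it weak} if the kernel of every continuous seminorm has
finite codimension. A Fr\'echet space with weak topology is finite
dimensional or isomorphic to $\omega$, and all its closed subspaces are
complemented.

An {\it LF-space} $X$ is the locally convex inductive limit of an
increasing sequence $\{X_n\}_{n\in\Z_+}$ of Fr\'echet spaces, called its
{\it steps}. The closure of $X_n$ in $X$ is denoted $\XX_n$. If the steps
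are Banach spaces, $X$ is an {\it LB-space}. If each $X_n$ is a closed
topological subspace of $X_{n+1}$, then $X$ is {\it strict}; in this case
each $X_n$ is a closed topological subspace of $X$. A linear map or a
seminorm on $X$ is continuous exactly when its restrictions to the steps
are. By Grothendieck's factorization theorem, every operator from a
Fr\'echet space to $X$ acts continuously into some step. For these facts
see \cite{pcb,mv}.

An operator $T\in L(X)$ is {\it hypercyclic} if some orbit
$\{T^nx:n\in\Z_+\}$ is dense, {\it supercyclic} if the scalar multiples
of some orbit form a dense set, and {\it multicyclic} if finitely many
orbits span a dense subspace. It is {\it hereditarily hypercyclic} if for
every infinite $A\subseteq\Z_+$ there is $x$ such that $\{T^nx:n\in A\}$
is dense. It is {\it chaotic} if it is hypercyclic and its periodic
points are dense, and {\it transitive} if for all non-empty open $U,V$
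some $T^n(U)$ meets $V$. A general reference is \cite{bm}.

Hypercyclic operators exist on all separable infinite dimensional Banach
spaces by Ansari \cite{an} and Bernal-Gonz\'alez \cite{be}, and on all
such Fr\'echet spaces by Bonet and Peris \cite{bp}. We shall use the
following form of these results \cite[Theorem~1.6]{sh}. An {\it
$\ell_1$-sequence} is a null sequence $\{x_n\}$ such that $\sum a_nx_n$
converges for every $a\in\ell_1$.

\begin{theorem}\label{old}
If a locally convex space has an $\ell_1$-sequence with dense span and
its topology is not weak, then it supports a hereditarily hypercyclic
operator.
\end{theorem}

This theorem does not apply to LF-spaces without a dense step. Bonet,
Frerick, Peris and Wengenroth \cite{bfpw} found hypercyclic operators on
the direct sum of countably many copies of $\ell_1$ and on the space of
test functions. Shkarin \cite[Theorem~1.7]{sh} then proved that an
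infinite dimensional inductive limit of separable Banach spaces fails to
support a hypercyclic operator precisely when no step is dense and
$\XX_{n+1}/\XX_n$ is finite dimensional for all large $n$. He also settled
the case of direct sums of Fr\'echet spaces \cite[Theorem~1.9]{sh}, and
asked whether a countable direct sum of separable infinite dimensional
Banach spaces can support a hereditarily hypercyclic operator
\cite[Question~6.5]{sh}. Later, Peris \cite{pe} gave a criterion for
sequential hypercyclicity on non-metrizable spaces, and Bonet, Kalmes and
Peris \cite{bkp} studied the dynamics of shifts on LF-spaces with a basis.

\subsection{Results}

As in \cite{aptt}, a subspace $W$ is called {\it almost invariant} for $T$
if $T(W)$ is finite dimensional modulo $W$.

\begin{definition}\label{conf}
An operator $T$ on an LF-space $X$ is {\it confined at level} $m$ if
there are $n\in\Z_+$ and an almost invariant subspace $W$ such that
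$X_m\subseteq W\subseteq\XX_n$. It is {\it confined} if it is confined at
every level.
\end{definition}

By the factorization theorem, being confined does not depend on the
choice of the steps. It turns out to be the only obstruction to
hypercyclicity that survives perturbations of countable rank.

\begin{theorem}\label{pert}
Let $X$ be a separable LF-space with no dense step and $T\in L(X)$. The
following are equivalent:
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{pert}.1)] $T$ is not confined;
\item[\rm(\ref{pert}.2)] $T+K$ is hypercyclic for some $K\in L(X)$ with
$\dim K(X)\leq\aleph_0$;
\item[\rm(\ref{pert}.3)] $T+K$ is supercyclic for some $K\in L(X)$ with
$\dim K(X)\leq\aleph_0$.
\end{itemize}
\end{theorem}

This yields our characterization. The steps are not assumed separable.

\begin{theorem}\label{main}
Let $X$ be an LF-space whose topology is not weak. The following are
equivalent:
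\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{main}.1)] $X$ supports a hypercyclic operator;
\item[\rm(\ref{main}.2)] $X$ supports a supercyclic operator;
\item[\rm(\ref{main}.3)] $X$ is separable, and either some step is dense
or some operator on $X$ is not confined.
\end{itemize}
\end{theorem}

For the usual classes of LF-spaces we obtain much stronger dynamics.

\begin{theorem}\label{her}
Let $X$ be a separable LF-space with no dense step, satisfying one of the
following conditions:
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{her}.1)] the topology of $\XX_{n+1}/\XX_n$ is not weak for
infinitely many $n$;
\item[\rm(\ref{her}.2)] $X$ is strict and some operator on $X$ is not
confined.
\end{itemize}
Then $X$ supports a chaotic hereditarily hypercyclic operator.
\end{theorem}

\begin{corollary}\label{lb}
An LB-space or a strict LF-space which supports a hypercyclic operator
supports a hereditarily hypercyclic one. An infinite dimensional LB-space
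$X$ supports such operators if and only if $X$ is separable and either
some step is dense or $\XX_{n+1}/\XX_n$ is infinite dimensional for
infinitely many $n$.
\end{corollary}

\begin{corollary}\label{sum}
The locally convex direct sum of a sequence of separable Fr\'echet
spaces, infinitely many of which are infinite dimensional, supports a
chaotic hereditarily hypercyclic operator.
\end{corollary}

Corollary~\ref{sum} answers Shkarin's question affirmatively for every
choice of the summands, although a single summand may support no chaotic
operator \cite{bmp}.

One would like to replace (\ref{main}.3) by a condition on the quotients
$\XX_{n+1}/\XX_n$, as for LB-spaces, and to drop the assumption on the
topology. The last two theorems show that neither can be done.

\begin{theorem}\label{ex1}
There are strict LF-spaces $X$ and $Y$ with nuclear steps $X_n$ and $Y_n$
such that $X_n\cong Y_n$ and $X_l/X_n\cong Y_l/Y_n\cong\omega$ whenever
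$l>n$, the space $Y$ supports a chaotic hereditarily hypercyclic
operator, and $X$ supports no supercyclic operator.
\end{theorem}

\begin{theorem}\label{ex2}
There is an LF-space with nuclear steps, the first of which is dense,
which is isomorphic to a dense subspace of $\omega$ and supports neither
multicyclic nor transitive operators.
\end{theorem}

\section{Dense steps and seminorms}

The first proof is the usual argument for countable tightness of
LF-spaces, see \cite{cks}.

\begin{lemma}\label{dense}
A separable LF-space with a dense step has an $\ell_1$-sequence with
dense span.
\end{lemma}

\begin{proof}
Let $X_m$ be dense and let $C$ be a countable dense subset of $X$. Let
$\{U_{n,k}\}_{k\in\N}$ be a base of convex balanced neighborhoods of zero
in $X_n$. For each $v\in C$ and each set $V=U_{0,k_0}+\dots+U_{n,k_n}$ such
that $v+V$ meets $X_m$, choose a point of $(v+V)\cap X_m$. The chosen
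points form a countable set $C_0\subseteq X_m$.

Given a convex neighborhood $U$ of zero in $X$, take $k_n$ with
$U_{n,k_n}\subseteq2^{-n-1}U$. Then $\bigcup_n(U_{0,k_0}+\dots+U_{n,k_n})$ is
a neighborhood of zero in $X$ contained in $U$. Its translate by $v\in C$
meets $X_m$, so $v+U$ meets $C_0$. Thus $C_0$ is dense in $X$. Suitable
non-zero multiples of the elements of $C_0$ form a null sequence in the
Fr\'echet space $X_m$, and this is the required $\ell_1$-sequence.
\end{proof}

The second part of the next lemma is a variant of \cite[Lemma~5.2]{sh}.

\begin{lemma}\label{semi}
Let $X$ be an LF-space. If the topology of $\XX_{n+1}/\XX_n$ is not weak,
then there is a continuous seminorm $p$ on $X$, vanishing on $\XX_n$, such
that $X_{n+1}$ is infinite dimensional modulo $\ker p$. If $X$ is an
LB-space, then no infinite dimensional subspace of a quotient of $X$ has
weak topology.
\end{lemma}

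\begin{proof}
Take a continuous seminorm on $\XX_{n+1}/\XX_n$ whose kernel has infinite
codimension, extend it to $X/\XX_n$ and lift it to a seminorm $p$ on $X$.
If $X_{n+1}\subseteq\ker p+F$ with $\dim F<\infty$, then also
$\XX_{n+1}\subseteq\ker p+F$, which is false.

Now let $X$ be an LB-space, $Y\subseteq V\subseteq X$, $Y$ closed and
$\dim V/Y=\infty$. Choose $f_k\in X'$, $k\in\N$, vanishing on $Y$ and with
linearly independent restrictions to $V$. Scale them so that
$\|f_k|_{X_l}\|\leq1$ for $l\leq k$. Then $\sup_k|f_k|$ is a continuous
seminorm on each step and hence on $X$. It induces a continuous seminorm
on $V/Y$ whose kernel has infinite codimension.
\end{proof}

\section{Confined operators}

In this section $X$ is an LF-space with no dense step. If $T(W)$ is finite
dimensional modulo $W$, then so is every $T^t(W)$. Hence
\begin{equation}\label{test}
\text{$T$ is not confined if $T^t(X_1)$ is infinite dimensional modulo
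$\XX_t$ for all $t\in\N$.}
\end{equation}
On the other hand, if $\XX_{n+1}/\XX_n$ is finite dimensional for all large
$n$, then every operator is confined. Indeed, $T(\XX_n)$ lies in some
$\XX_l$, so $\XX_n$ is almost invariant for large $n$.

The next lemma replaces the degree count in the proof of
\cite[Theorem~1.8]{sh}. The monotonicity used in its proof is familiar in
the theory of almost invariant subspaces, see \cite{po}.

\begin{lemma}\label{orb}
Let $W$ be almost invariant for a linear map $T$ and $x\in W$. Then either
the orbit of $x$ lies in $W+F$ with $\dim F<\infty$, or $T^jx\in W$ for only
finitely many $j$.
\end{lemma}

\begin{proof}
Let $W_k=W+T(W)+\dots+T^k(W)$. For $k\in\N$, $T$ induces a surjection
$W_k/W_{k-1}\to W_{k+1}/W_k$. These spaces are finite dimensional, so there
is $k_0$ such that the surjection is bijective for $k\geq k_0$. If the
orbit is not contained in $W_{k_0}$, then $T^jx\in W_k\setminus W_{k-1}$ for
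some $j$ and some $k>k_0$. Hence $T^{j+i}x\in W_{k+i}\setminus W_{k+i-1}$ for
all $i\geq0$.
\end{proof}

\begin{proposition}\label{obs}
A confined operator on $X$ is not supercyclic.
\end{proposition}

\begin{proof}
Suppose that $T$ is confined and $x$ is a supercyclic vector for $T$. The
closure of an almost invariant subspace is almost invariant. So for each
$m$ with $x\in X_m$ there are $n$ and an almost invariant $W$ with
$\XX_m\subseteq W\subseteq\XX_n$. For finite dimensional $F$, the space $W+F$
lies in some $\XX_l\neq X$. By Lemma~\ref{orb}, $T^jx\in\XX_m$ for only
finitely many $j$. This is then true for every $m$.

Fix $m$ with $\dim\XX_m\geq2$ and let $J=\{j:T^jx\in\XX_m\}$. Choose
$y\in\XX_m\setminus\{0\}$ outside the lines $\K T^jx$, $j\in J$, and
$f\in X'$ with $f(y)=1$. For $j\notin J$, let $n_j\geq m$ be the largest $n$
with $T^jx\notin\XX_n$. Then $n_j\to\infty$. Take $g_j\in X'$ vanishing on
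$\XX_{n_j}$ with $|g_j(T^jx)|\geq|f(T^jx)|$. The sum
$p=\sum_{j\notin J}|g_j|$ is finite on each step, in the sense that only
finitely many terms are non-zero there, so $p$ is a continuous seminorm.
The open set $\{u:p(u)<|f(u)|\}$ contains $y$ and misses $\K T^jx$ for all
$j\notin J$. Removing the finitely many remaining lines, we get a
neighborhood of $y$ that misses all multiples of the orbit, a
contradiction.
\end{proof}

For the converse we change the operator by a rank one map whenever an
orbit leaves a given step. This idea comes from
\cite[Lemmas~4.2 and~5.1]{sh}. The following lemma supplies the orbits
that leave.

\begin{lemma}\label{esc}
Assume that $T\in L(X)$ is not confined at level $m$. Let $Y=\XX_l+F$, where
$l\geq m$ and $\dim F<\infty$, and let $A\in L(X)$.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{esc}.1)] If $A-T-\lambda I$ has finite rank for some
$\lambda\in\K$, then there are $w\in X_m$ and $t\in\N$ such that
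\begin{equation}\label{exit}
A^iw\in Y\ \text{ for }0\leq i<t\quad\text{and}\quad A^tw\notin Y.
\end{equation}
\item[\rm(\ref{esc}.2)] If {\rm(\ref{exit})} holds, $g\in X'$ and $g(z)=1$,
then $(A+\epsilon g\otimes w)^{t+1}z\in Y$ for at most one $\epsilon\in\K$.
\end{itemize}
\end{lemma}

\begin{proof}
If (\ref{esc}.1) fails, then $W=\sum_{i\geq0}A^i(X_m)$ lies in $Y$ and hence
in some $\XX_n$. It contains $X_m$ and is invariant for $A$, so it is almost
invariant for $T$. This is a contradiction. Next, with
$A_\epsilon=A+\epsilon g\otimes w$ we have
$$
A_\epsilon^{t+1}z-A^{t+1}z=\epsilon\sum_{i=0}^t g(A_\epsilon^{t-i}z)A^iw
\in\epsilon A^tw+Y,
$$
which gives (\ref{esc}.2).
\end{proof}

\subsection{Proof of Theorem~\ref{pert}}

Clearly (\ref{pert}.2) implies (\ref{pert}.3). If $\dim K(X)\leq\aleph_0$,
then $K(X_n)$ is finite dimensional by the Baire theorem, and so is
$K(\XX_n)$. Thus $T$ is confined exactly when $T+K$ is, and
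Proposition~\ref{obs} shows that (\ref{pert}.3) implies (\ref{pert}.1).

Assume that $T$ is not confined at level $m$. Let $\{q_j\}$ be an increasing
sequence of seminorms defining the topology of $X_m$. Let $\{v_j\}_{j\geq m}$
list each element of a countable dense subset of $X$ infinitely often. For
$j\geq m$ we construct finite rank perturbations $T_j$ of $T$, increasing
finite dimensional spaces $F_j$ and vectors $z_j\notin\XX_j+F_j$. Start with
$T_m=T$, $F_m=\{0\}$ and any $z_m\notin\XX_m$.

Given $T_j$, $F_j$ and $z_j$, take $g\in X'$ vanishing on $\XX_j+F_j$ with
$g(z_j)=1$. Put
$$
A=T_j+g\otimes(v_j-T_jz_j),\qquad Y=\XX_{j+1}+F_j+\K z_j.
$$
By Lemma~\ref{esc} there is $w_j\in X_m$ with $q_j(w_j)\leq2^{-j}$ such that
the orbit of $z_j$ under $T_{j+1}=A+g\otimes w_j$ leaves $Y$. Let
$s_j\geq1$ be least with $T_{j+1}^{s_j}z_j\notin Y$, and put
$$
z_{j+1}=T_{j+1}^{s_j}z_j,\qquad
F_{j+1}=F_j+\spann\{T_{j+1}^iz_j:0\leq i<s_j\}.
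$$
Since $\XX_{j+1}+F_{j+1}\subseteq Y$, we have $z_{j+1}\notin\XX_{j+1}+F_{j+1}$.

Each $T_{j+1}-T_j$ has rank at most one and vanishes on $\XX_j+F_j$. Hence
there is $S\in L(X)$ which agrees with $T_j$ on $\XX_j+F_j$ for every $j$,
and the range of $S-T$ has at most countable dimension. Moreover,
$S^{s_j}z_j=z_{j+1}$ and $Sz_j=v_j+w_j$. So the $S$-orbit of $z_m$ contains
all the vectors $v_j+w_j$. As $w_j\to0$, this orbit is dense. \qed

\subsection{Proof of Theorem~\ref{main}}

Clearly (\ref{main}.1) implies (\ref{main}.2). A space with a supercyclic
operator is separable, so (\ref{main}.2) implies (\ref{main}.3) by
Proposition~\ref{obs}. Assume (\ref{main}.3). If some step is dense, then
(\ref{main}.1) follows from Lemma~\ref{dense} and Theorem~\ref{old}.
Otherwise it follows from Theorem~\ref{pert}. \qed

\section{Hereditarily hypercyclic operators}

The first lemma is known in essence; see \cite[Section~2.1]{sh2} and the
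proof of \cite[Theorem~2.2]{bm}. We include a proof because we need to know
in which subspace the errors lie.

\begin{lemma}\label{jor}
Let $e_0,\dots,e_{2k-1}$ be a basis of $\K^{2k}$, $Me_0=0$ and $Me_j=e_{j-1}$
for $j\geq1$. Let $V_-=\spann\{e_j:j<k\}$ and $V_+=\spann\{e_j:j\geq k\}$. For
any $u,v\in V_-$ there are $x_n\in V_+$, defined for large $n$, such that
$x_n\to0$ and the vectors $(I+M)^n(u+x_n)-v$ lie in $V_+$ and tend to $0$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $V_-$ along $V_+$. If we identify $e_j$ with
the polynomial $t^j/j!$, then $e^M$ is the translation by $1$. A polynomial
of degree less than $2k$ with zeros of order at least $k$ at both $0$ and
$1$ vanishes. So $Pe^M:V_+\to V_-$ is invertible.

Put $\Delta_ne_j=n^{-j}e_j$. Then
$A_n=\Delta_n^{-1}(I+M)^n\Delta_n=(I+M/n)^n\to e^M$. Hence for large $n$ the
equation $PA_n(\Delta_n^{-1}u+\xi_n)=\Delta_n^{-1}v$ has a solution
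$\xi_n\in V_+$, and $\xi_n=O(n^{k-1})$. Let $x_n=\Delta_n\xi_n$. Both $x_n$ and
$$
(I+M)^n(u+x_n)-v=\Delta_n(I-P)A_n(\Delta_n^{-1}u+\xi_n)
$$
lie in $V_+$ and are $O(1/n)$.
\end{proof}

The series in the next proof is summed as in the criterion of Peris
\cite{pe}.

\begin{lemma}\label{crit}
Let $X$ be an LF-space, $m\in\Z_+$ and $N\in L(X)$. Let $D\subseteq X$ be a
countable set with dense span such that $N(D)\subseteq D$. Assume that for
all $v\in D$ and $r\in\N$ there are $y\in D$ and $k\in\N$ such that
\begin{equation}\label{chain}
N^{2k}y=0,\qquad v\in\{N^iy:i\geq k\},\qquad
N^iy\in X_m\ \text{ for }0\leq i\leq k+r.
\end{equation}
Then $S=I+N$ is hereditarily hypercyclic.
\end{lemma}

\begin{proof}
Let $\Lambda=\spann D$. We claim that for all $u,v\in\Lambda$ and $r\in\N$
there are $x_n\in\Lambda$, defined for large $n$, such that the vectors
$$
S^ix_n\quad(0\leq i\leq r)\qquad\text{and}\qquad S^n(u+x_n)-v
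$$
lie in $X_m$ and tend to $0$ in $X_m$. For fixed $r$, the pairs $(u,v)$ with
this property form a linear space. So it suffices to treat $(v,0)$ and
$(0,v)$ with $v\in D$. Take $y$ and $k$ as in (\ref{chain}). The linear map
$e_j\mapsto N^{2k-1-j}y$ intertwines $M$ and $N$, and the image of $V_-$
contains $v$. For $i\leq r$, the operator $S^i$ sends the image of $V_+$ into
$\spann\{N^ly:l\leq k+r\}$, which is a finite dimensional subspace of
$X_m\cap\Lambda$. The claim now follows from Lemma~\ref{jor}.

Let $A\subseteq\Z_+$ be infinite and let $\{q_j\}$ be an increasing sequence
of seminorms defining the topology of $X_m$. Let $\{v_j\}_{j\in\N}$ list each
element of a countable dense subset of $\Lambda$ infinitely often. Put
$n_0=1$. By the claim we can choose successively $n_j\in A$ with
$n_j>n_{j-1}$ and $u_j\in\Lambda$ such that
$$
q_j(S^iu_j)\leq2^{-j}\ \ (0\leq i\leq n_{j-1}),\qquad
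q_j\bigl(S^{n_j}(u_1+\dots+u_j)-v_j\bigr)\leq2^{-j},
$$
where all the vectors measured by $q_j$ lie in $X_m$. The series
$x=\sum_ju_j$ and $\sum_{l>j}S^{n_j}u_l$ converge in $X_m$, hence in $X$. It
follows that $S^{n_j}x-v_j\in X_m$ and $q_j(S^{n_j}x-v_j)\leq2^{1-j}$. So
$\{S^nx:n\in A\}$ is dense.
\end{proof}

Condition (\ref{chain}) calls for orbits which stay in one step for a long
time. We produce them by small perturbations.

\begin{lemma}\label{delay}
Let $X$ be an LF-space and $T\in L(X)$. Let $p$ be a continuous seminorm on
$X$ and $E$ a subspace of $X_m$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{delay}.1)] $E$ is infinite dimensional modulo $\ker p$;
\item[\rm(\ref{delay}.2)] $T(E)\subseteq X_m$, and for every continuous
seminorm $q$ on $X_m$, the space $T(E)$ is finite dimensional modulo the
$q$-closure of $E$ in $X_m$.
\end{itemize}
Let $N\in L(X)$ be a finite rank perturbation of $T$, $F\subseteq X$ a finite
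dimensional subspace, $d\in\N$, and $q$ a continuous seminorm on $X_m$. Then
there are a finite rank $B\in L(X,X_m)$ and $y_0,\dots,y_d\in E$, linearly
independent modulo $F+\ker p$, such that $B|_F=0$, $q(Bx)\leq p(x)$ for all
$x\in X$, and $(N+B)y_i=y_{i+1}$ for $0\leq i<d$.
\end{lemma}

\begin{proof}
Write $\widetilde V$ for the $q$-closure of a subspace $V$ in $X_m$. If $V$ has
finite codimension in $E$, then $\widetilde V$ has finite codimension in
$\widetilde E$, and so $T(E)$ is finite dimensional modulo $\widetilde V$.
Therefore the spaces $E_0\subseteq\dots\subseteq E_d$ given by
$$
E_d=E\cap\ker(N-T),\qquad E_i=\{y\in E_{i+1}:Ty\in\widetilde E_{i+1}\}
$$
have finite codimension in $E$. In particular, they are infinite
dimensional modulo $\ker p$.

Choose $y_0\in E_0\setminus(F+\ker p)$ and put $B_0=0$. Suppose that $i<d$,
that $y_0,\dots,y_i$ are independent modulo $F+\ker p$ with $y_i\in E_i$, and
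that $B_i(X)\subseteq\widetilde E_i$. By the Hahn--Banach theorem there are
$f\in X'$ and $c>0$ such that $|f|\leq cp$, $f(y_i)=1$, and $f$ vanishes on $F$
and at $y_0,\dots,y_{i-1}$. Since
$(N+B_i)y_i=Ty_i+B_iy_i\in\widetilde E_{i+1}$, we can find $y_{i+1}\in E_{i+1}$
such that $u=y_{i+1}-(N+B_i)y_i$ satisfies $q(u)<1/(cd)$. After adding a
small element of $E_{i+1}$ to $y_{i+1}$, we may also assume that
$y_0,\dots,y_{i+1}$ are independent modulo $F+\ker p$.

Put $B_{i+1}=B_i+f\otimes u$. Its range lies in $\widetilde E_{i+1}$, it agrees
with $B_i$ on $F$ and at $y_0,\dots,y_{i-1}$, and $(N+B_{i+1})y_i=y_{i+1}$.
Each of the $d$ increments satisfies $q(f(x)u)\leq p(x)/d$, so $B=B_d$ has the
required properties.
\end{proof}

\begin{proposition}\label{build}
Let $X$ be a separable LF-space with no dense step. Assume that $T\in L(X)$
is not confined and satisfies {\rm(\ref{delay}.1)} and {\rm(\ref{delay}.2)}
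for some $m$, $E$ and $p$. Then $X$ supports a chaotic hereditarily
hypercyclic operator.
\end{proposition}

\begin{proof}
The two conditions persist when $m$ increases, so we may assume that $T$ is
not confined at level $m$. Fix an increasing sequence $\{q_j\}$ of seminorms
defining the topology of $X_m$ and a countable dense set $C\subseteq X$.

For $j\geq m$ we construct operators $N_j$, increasing finite dimensional
spaces $F_j$ and increasing finite sets $D_j\subseteq F_j$. We require that
$N_j(D_j)\subseteq D_j$ and that some power of $N_j$ vanishes on $D_j$. We
start with $N_m=T$ and $F_m=D_m=\{0\}$. At stage $j$ we put $Y=\XX_j+F_j$ and
define $N_{j+1}=N_j+B_j+G_j$, where $B_j\in L(X,X_m)$ and $G_j\in L(X)$ have
finite rank and
\begin{equation}\label{small}
B_j|_{F_j}=0,\qquad q_j(B_jx)\leq2^{-j}p(x)\ \ (x\in X),\qquad G_j|_Y=0.
\end{equation}

The operator $G_j$ always arises as follows. Suppose that $A\in L(X)$, that
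$s\geq0$ is least with $A^su\notin Y$, and that $v\in X$. Take $g\in X'$ with
$g|_Y=0$ and $g(A^su)=1$, and put $G_j=g\otimes(v-A^{s+1}u)$. Then
$$
(A+G_j)^iu=A^iu\ \ (0\leq i\leq s),\qquad (A+G_j)^{s+1}u=v.
$$
We call this {\it redirecting the $A$-orbit of $u$ to $v$}. Each stage
performs a task of one of three types.

{\bf Type 1.} Given $v\in C$, take $w$ and $t$ from (\ref{esc}.1) with
$A=N_j$. Choose $\epsilon$ such that $q_j(\epsilon w)\leq2^{-j}$ and
$u=v+\epsilon w$ satisfies $N_j^tu\notin Y$; the latter condition excludes at
most one $\epsilon$. Put $B_j=0$ and redirect the $N_j$-orbit of $u$ to $0$.
Add the finite $N_{j+1}$-orbit of $u$ to $D_j$, and its span to $F_j$.

{\bf Type 2.} Given $v\in C$, choose $u$ in the same way with $I+N_j$ in
place of $N_j$. Put $B_j=0$ and redirect the $(I+N_j)$-orbit of $u$ to $u$.
Then $u$ is periodic for $I+N_{j+1}$. Add the span of this periodic orbit to
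$F_j$, and keep $D_{j+1}=D_j$.

{\bf Type 3.} Given $v\in D_j$ and $r\in\N$, choose $a\in\N$ with $N_j^av=0$.
Take $w$ and $t$ from (\ref{esc}.1) with $A=N_j$, and put
$$
k=r+t+a+2,\qquad d=k+r,\qquad F=F_j+\spann\{N_j^iw:0\leq i<t\}.
$$
Lemma~\ref{delay} with $N=N_j$ and $q=2^{j+1}q_j$ gives $B$ and
$y_0,\dots,y_d$. Since $B|_F=0$, (\ref{exit}) also holds for $A=N_j+B$. Choose
$f\in X'$, dominated by a multiple of $p$, such that $f(y_d)=1$ and $f$
vanishes on $F$ and at $y_0,\dots,y_{d-1}$. By (\ref{esc}.2) there is a small
$\epsilon$ such that $B_j=B+\epsilon f\otimes w$ satisfies (\ref{small}) and
$(N_j+B_j)^{t+1}y_d\notin Y$.

The $(N_j+B_j)$-orbit of $y_0$ begins with $y_0,\dots,y_d\in X_m\subseteq Y$.
So it first leaves $Y$ at a time $s$ with $d<s\leq d+t+1$. Redirect it to
$v$. Then $N_{j+1}^{s+1}y_0=v$ and $N_{j+1}^av=0$, where
$$
s+1\geq k,\qquad s+1+a\leq d+t+a+2=2k.
$$
Thus (\ref{chain}) holds for $N_{j+1}$ with $y=y_0$. Add the finite
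$N_{j+1}$-orbit of $y_0$ to $D_j$, and its span to $F_j$.

Each stage creates only countably many new tasks. We can therefore order
the tasks so that those of types 1 and 2 are performed infinitely often for
every $v\in C$, and that of type 3 is performed for every $r\in\N$ and every
$v\in D=\bigcup_jD_j$.

By (\ref{small}), $\sum_jB_j$ converges pointwise to an operator in
$L(X,X_m)$, while only finitely many $G_j$ are non-zero on each step. Hence
$N=T+\sum_j(B_j+G_j)$ belongs to $L(X)$, and it agrees with $N_j$ on $F_j$. The
tasks of type 1 make $D$ dense, and those of type 2 make the periodic points
of $I+N$ dense. The tasks of type 3 show that Lemma~\ref{crit} applies. So
$I+N$ is chaotic and hereditarily hypercyclic.
\end{proof}

The space $\omega^{(\N)}$ needs a separate argument.

\begin{lemma}\label{om}
The space $\omega^{(\N)}$ supports a chaotic hereditarily hypercyclic
operator.
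\end{lemma}

\begin{proof}
Give $(i,j)\in\Z_+^2$ the height $\max\{i-j,0\}$. Let $X_n$ be the space of
scalar families on $\Z_+^2$ which vanish at all points of height greater
than $n$, with coordinatewise convergence. Each height is taken infinitely
often, so the inductive limit $X$ is isomorphic to $\omega^{(\N)}$. The
formula $(Nx)_{i,j}=x_{i,j+1}$ maps $X_n$ continuously to $X_{n+1}$, so
$N\in L(X)$. Let $D$ consist of $0$ and the unit vectors $e_{i,j}$. For
$v=e_{i,j}$, (\ref{chain}) holds with $m=0$, $k=i+j+r+1$ and $y=e_{i,2k-1}$.
So $S=I+N$ is hereditarily hypercyclic by Lemma~\ref{crit}.

The families supported on $\{i\}\times\Z_+$ form an $S$-invariant subspace
$R_i\subseteq X_i$. The triangular map $x\mapsto((S^lx)_{i,0})_{l\in\Z_+}$ is an
isomorphism of $R_i$ onto $\K^{\Z_+}$ which turns $S$ into the backward shift.
Hence periodic points are dense in each $R_i$. They form a linear space and
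$\sum_iR_i$ is dense in $X$, so $S$ is chaotic.
\end{proof}

\subsection{Proof of Theorem~\ref{her}}

Assume (\ref{her}.1). By Lemma~\ref{semi}, after passing to a subsequence of
the steps, there are continuous seminorms $p_n$ on $X$, $n\in\Z_+$, such that
$X_n$ is infinite dimensional modulo $\ker p_n$, and $p_n$ vanishes on
$\XX_{n-1}$ if $n\geq1$. An infinite dimensional normed space has a
biorthogonal sequence. So the Hahn--Banach theorem gives $y_{n,k}\in X_n$ and
$f_{n,k}\in X'$, for $n,k\in\N$, with $|f_{n,k}|\leq p_n$ and
$f_{n,k}(y_{n,l})=\delta_{k,l}$. Choose $c_{n,k}>0$ such that
$\sum_kc_{n,k}y_{n+1,k}$ converges absolutely in $X_{n+1}$, and put
$$
T_n=\sum_{k=1}^\infty c_{n,k}f_{n,k}\otimes y_{n+1,k}\in L(X,X_{n+1}),\qquad
T=\sum_{n=1}^\infty T_n.
$$
Since $T_n$ vanishes on $\XX_{n-1}$, we have $T\in L(X)$, $T(X_0)=\{0\}$,
$T(\XX_n)\subseteq X_{n+1}$ and $Ty_{n,k}\in c_{n,k}y_{n+1,k}+X_n$. By induction,
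$T^ty_{1,k}$ is a non-zero multiple of $y_{t+1,k}$ modulo $\XX_t$. The vectors
$y_{t+1,k}$, $k\in\N$, are independent modulo $\XX_t$. By (\ref{test}), $T$ is
not confined, and Proposition~\ref{build} applies with $E=X_0$ and $p=p_0$.

Now assume (\ref{her}.2), and let $T$ be an operator which is not confined.
In view of the first part, we may discard finitely many steps and assume
that every $X_{l+1}/X_l$ has weak topology.

Suppose that the topology of some $X_n$ is not weak. Then $E=X_n$ satisfies
(\ref{delay}.1) for some $p$. Choose $m\geq n$ with $T(E)\subseteq X_m$, and let
$q$ be a continuous seminorm on $X_m$. For $n\leq l<m$, the quotient seminorm
induced by $q$ on $X_{l+1}/X_l$ has a kernel of finite codimension. That is,
$X_{l+1}$ is finite dimensional modulo the $q$-closure of $X_l$. Hence $X_m$
is finite dimensional modulo the $q$-closure of $E$. So (\ref{delay}.2) holds
and Proposition~\ref{build} applies.

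If all steps have weak topology, then each is complemented in the next. So
$X$ is the direct sum of $X_0$ and the spaces $X_{l+1}/X_l$, each of which is
finite dimensional or isomorphic to $\omega$. Infinitely many of them are
infinite dimensional, since $T$ is not confined. Regrouping the summands, we
get $X\cong\omega^{(\N)}$, and Lemma~\ref{om} applies. \qed

\subsection{Proofs of Corollaries~\ref{lb} and~\ref{sum}}

Let $X$ be a strict LF-space with a hypercyclic operator. If some step is
dense, then $X$ is a separable infinite dimensional Fr\'echet space. In this
case we use Theorem~\ref{old}, or the backward shift if $X\cong\omega$.
Otherwise we use Proposition~\ref{obs} and Theorem~\ref{her}.

Let $X$ be an infinite dimensional LB-space. The condition in
Corollary~\ref{lb} is necessary for the existence of a hypercyclic operator,
by Proposition~\ref{obs} and the remark following (\ref{test}). Conversely,
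assume that it holds. If a step is dense, then Lemmas~\ref{dense}
and~\ref{semi} and Theorem~\ref{old} give a hereditarily hypercyclic operator.
Otherwise (\ref{her}.1) holds by Lemma~\ref{semi}. Since a non-zero finite
dimensional space has no hypercyclic operator, this proves
Corollary~\ref{lb}.

Finally, let $X$ be a direct sum as in Corollary~\ref{sum}. If infinitely many
summands have non-weak topology, then (\ref{her}.1) holds. Otherwise
$X\cong V\times\omega^{(\N)}$ for a Fr\'echet space $V$, with steps
$V\times\omega^n$. By (\ref{test}), the operator
\begin{equation}\label{fw}
(v,u_1,u_2,\dots)\mapsto(0,0,u_1,u_2,\dots)
\end{equation}
is not confined, so (\ref{her}.2) holds. \qed

\section{LF-spaces with few operators}

Both examples are built from the power series space
$$
H=\Bigl\{x\in\K^\N:\|x\|_n=\sum_{s=1}^\infty|x_s|e^{n\,s!}<\infty
\ \text{ for all }n\in\Z_+\Bigr\}
$$
with unit vectors $e_s$. For infinite $I\subseteq\N$, the vectors supported on
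$I$ form a complemented subspace $H(I)$. It is a non-normable nuclear
Fr\'echet space with a continuous norm. The next lemma is an instance of the
automatic boundedness of operators between K\"othe spaces, a phenomenon that
goes back to Zahariuta \cite{za}.

\begin{lemma}\label{lac}
Let $A\in L(H)$. Then $A=D+R$, where $De_s=(Ae_s)_se_s$, and there are
$\kappa\in\N$ and $c_n>0$ such that $\|Rx\|_n\leq c_n\|x\|_\kappa$ for all
$x\in H$ and $n\in\Z_+$.
\end{lemma}

\begin{proof}
By continuity, $\|Ae_s\|_n\leq b_ne^{\kappa_ns!}$ for some $b_n>0$ and
$\kappa_n\in\N$. Put $Re_s=Ae_s-(Ae_s)_se_s$. We estimate separately the
coordinates below $s$ and those above $s$. For $s\geq\max\{n,\kappa_{n+1}\}$
this gives
$$
\|Re_s\|_n\leq e^{n(s-1)!}\|Ae_s\|_0+e^{-(s+1)!}\|Ae_s\|_{n+1}
\leq b_0e^{(\kappa_0+1)s!}+b_{n+1}.
$$
So $\|Re_s\|_n\leq c_n\|e_s\|_\kappa$ for all $s$, with $\kappa=\kappa_0+1$. The
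formula $Rx=\sum_sx_sRe_s$ now defines the required operator.
\end{proof}

\subsection{Proof of Theorem~\ref{ex1}}

Split $\N$ into infinite sets $I_k$, $k\in\N$, and put $H_k=H(I_k)$. By
Eidelheit's theorem \cite{mv}, every non-normable Fr\'echet space has a
quotient isomorphic to $\omega$. So there are surjections
$Q_k\in L(H_k,\omega)$. Let $X$ be the strict inductive limit of the nuclear
Fr\'echet spaces
$$
X_n=\Bigl\{(x_k)\in\prod_{k=1}^\infty H_k:Q_kx_k=0\ \text{ for }k>n\Bigr\}.
$$
For $l>n$ we have $X_l/X_n\cong\omega^{l-n}\cong\omega$. In particular, no step
is dense.

Let $T\in L(X)$ and choose $m$ with $T(X_0)\subseteq X_m$. We claim that $X_n$
is almost invariant for every $n\geq m$. Choose $l>n$ with
$T(X_n)\subseteq X_l$. For $k\leq n<j\leq l$, let $T_{j,k}\in L(H_k,H_j)$ be the
$j$th component of $T|_{H_k}$. Since $X_n=X_0+H_1+\dots+H_n$, it suffices to
show that each $Q_jT_{j,k}$ has finite rank.

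Extend $T_{j,k}$ by zero to an operator on $H$. Its diagonal part vanishes
because $j\neq k$. By Lemma~\ref{lac}, $T_{j,k}$ maps a neighborhood of zero to
a bounded set. Next, $\ker Q_k\subseteq X_0$ and $j>m$, so $Q_jT_{j,k}$ vanishes
on $\ker Q_k$. As $Q_k$ is open, $Q_jT_{j,k}=CQ_k$, where $C\in L(\omega)$ also
maps a neighborhood of zero to a bounded set. That neighborhood contains a
subspace of finite codimension, and $C$ must vanish on it. This proves the
claim. Thus every operator on $X$ is confined, and by Proposition~\ref{obs}
none is supercyclic.

Let $Y=X\times\omega^{(\N)}$, with steps $Y_n=X_n\times\omega^n$. Clearly
$Y_l/Y_n\cong\omega$ for $l>n$. Each $\ker Q_k$ is non-zero, since $H_k$ has a
continuous norm and $\omega$ does not. So the factor $\prod_{k>n}\ker Q_k$ of
$X_n$ has a complemented subspace isomorphic to $\omega$. It follows that
$X_n\cong X_n\times\omega$, whence $Y_n\cong X_n$. The operator (\ref{fw}) on $Y$
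is not confined, by (\ref{test}). By Theorem~\ref{her}, $Y$ supports a chaotic
hereditarily hypercyclic operator. \qed

\subsection{Proof of Theorem~\ref{ex2}}

Split $\N$ into infinite sets $S_{m,i}$, where $m,i\in\N$, and put
$I_m=\bigcup_iS_{m,i}$. Choose maps $\sigma_m:\N\to I_m$ that take each value
infinitely often. Define $g_{m,i}\in H'$ by
$$
g_{m,i}(x)=x_{\sigma_m(i)}+\sum_{s\in S_{m,i}}e^{m\,s!}x_s.
$$
This functional depends only on the coordinates in $I_m$, and
$|g_{m,i}(x)|\leq2\|x\|_m$. Since the sets $S_{m,i}$ are disjoint and
$\|x\|_m<\infty$, for $x\in H$ and $\nu\in I_m$ we have
\begin{equation}\label{lim}
g_{m,i}(x)\to x_\nu\quad\text{as $i\to\infty$ with $\sigma_m(i)=\nu$.}
\end{equation}
If $g=\sum c_{k,l}g_{k,l}$ is a finite sum, then $g(e_s)=c_{k,l}e^{k\,s!}$ for
all but finitely many $s\in S_{k,l}$. So the $g_{k,l}$ are linearly
independent, and
\begin{equation}\label{ord}
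c_{k,l}=0\quad\text{if $k>\kappa$ and $g(e_s)=O(e^{\kappa s!})$ for
$s\in S_{k,l}$.}
\end{equation}

Let $\Omega=\K^{\N\times\N}\cong\omega$, with coordinate functionals
$\pi_{m,i}$, and let $\Omega_m$ be its $m$th row. The operator $J:H\to\Omega$,
$Jx=(g_{m,i}(x))_{m,i}$, is injective by (\ref{lim}), and it maps $H(I_m)$ into
$\Omega_m$. Put $H^{(n)}=H(\bigcup_{m>n}I_m)$ and
$$
X_n=\Omega_1\oplus\dots\oplus\Omega_n\oplus J(H^{(n)}),\qquad n\in\Z_+,
$$
with the topology of $\omega^n\times H^{(n)}$. These are nuclear Fr\'echet
spaces, and the inclusions $X_n\to X_{n+1}\to\Omega$ are continuous. Let $X$ be
their inductive limit. By linear independence of the $g_{m,i}$, the space
$J(H(I_m))$ is dense in $\Omega_m$. So $X_0=J(H)$ is dense in $X$.

{\bf The topology of $X$.} Let $p$ be a continuous seminorm on $X$. Then
$p(Jx)\leq c\|x\|_\kappa$ for some $c$ and $\kappa$. Let $m>\kappa$, and let
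$f\in X'$ satisfy $|f|\leq p$. The restriction of $f$ to $\Omega_m$ is a finite
sum $\sum_ic_i\pi_{m,i}$. For $s\in I_m$ we have
$\sum_ic_ig_{m,i}(e_s)=f(Je_s)=O(e^{\kappa s!})$, so all $c_i$ vanish by
(\ref{ord}). By the Hahn--Banach theorem, $p$ vanishes on $\Omega_m$ for every
$m>\kappa$. By continuity of $p\circ J$, it also vanishes on $J(H^{(\kappa)})$.
Hence $p(u)$ depends only on the first $\kappa$ rows of $u\in X$. On
$\Omega_1\oplus\dots\oplus\Omega_\kappa$, the seminorm $p$ is continuous for the
product topology. Thus $X$ is a dense topological subspace of $\Omega$, and the
$\pi_{m,i}$ form an algebraic basis of $X'$.

{\bf Operators on $X$.} Let $T\in L(X)$. For some $n$, the operator $TJ$ acts
continuously from $H$ to $X_n$. Its $H^{(n)}$-component is an operator
$A\in L(H)$ with
$$
\pi_{m,i}(TJx)=g_{m,i}(Ax)\qquad(x\in H,\ m>n,\ i\in\N).
$$
Write $A=D+R$ and take $\kappa$ as in Lemma~\ref{lac}. Choose
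$n'\geq\max\{n,\kappa\}$ such that $T$ acts continuously from $X_\kappa$ to
$X_{n'}$, and fix $m>n'$.

For $i\in\N$, expand $T'\pi_{m,i}=\sum c_{k,l}\pi_{k,l}$. Then
$g_{m,i}\circ A=\sum c_{k,l}g_{k,l}$. If $(k,l)\neq(m,i)$, then
$g_{m,i}(De_s)=0$ for all $s\in S_{k,l}$ with at most one exception. Moreover,
$g_{m,i}(Re_s)=O(e^{\kappa s!})$. By (\ref{ord}),
\begin{equation}\label{dual}
T'\pi_{m,i}=\lambda_i\pi_{m,i}+\psi_i,
\end{equation}
where $\lambda_i\in\K$ and $\psi_i$ depends only on the first $\kappa$ rows.

On $\Omega_1\oplus\dots\oplus\Omega_\kappa$ we have $\psi_i=g_{m,i}\circ C$, where
$C$ is the $H^{(n')}$-component of the restriction of $T$ to this space. Being
an operator from a copy of $\omega$ to a space with a continuous norm, $C$ has
finite rank. So the $\psi_i$ span a finite dimensional space.

By (\ref{dual}), $g_{m,i}(Ax)=\lambda_ig_{m,i}(x)$ for $x\in H(I_m)$. Let
$\nu\in I_m$ and $d_\nu=(Ae_\nu)_\nu$. Taking $x=e_\nu$ and using (\ref{lim}), we
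see that $\lambda_i\to d_\nu$ as $i\to\infty$ with $\sigma_m(i)=\nu$. A second
application of (\ref{lim}) gives $(Ax)_\nu=d_\nu x_\nu$ for all $x\in H(I_m)$.
This holds for every $\nu\in I_m$, and therefore
$$
\lambda_ig_{m,i}(e_\nu)=g_{m,i}(Ae_\nu)=d_\nu g_{m,i}(e_\nu).
$$
If $\sigma_m(i)=\nu$, then $g_{m,i}(e_\nu)\geq1$, so $\lambda_i=d_\nu$.

Fix $\nu\in I_m$. By (\ref{dual}), $T'-d_\nu I$ maps the infinite dimensional
space $\spann\{\pi_{m,i}:\sigma_m(i)=\nu\}$ into a finite dimensional one. So
its kernel is infinite dimensional. Consequently the quotient of $X$ by the
closure of $(T-d_\nu I)(X)$ is infinite dimensional, and $T$ induces the scalar
operator $d_\nu I$ on it. Such a $T$ is neither multicyclic nor transitive.
\qed

\section{Remarks on the remaining cases}

A complete LF-space with weak topology is a product of lines. It is
therefore a Baire space, hence a Fr\'echet space, and so it is finite
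dimensional or isomorphic to $\omega$. Thus Theorem~\ref{main} settles the
existence problem for all complete LF-spaces. The only LF-spaces that we do
not classify are the incomplete ones with weak topology.

Both answers occur in that class. Theorem~\ref{ex2} gives a negative example.
For a positive one, take the inductive limit of the spaces
$\omega^n\times\prod_{k>n}\ell_1$, which is a dense topological subspace of
$\omega^\N$ (see \cite{sn} for metrizable LF-spaces of this kind). The shift
$(u_1,u_2,\dots)\mapsto(u_2,u_3,\dots)$ is hypercyclic on the dense step
$\ell_1^\N$, and hence on the whole space.

\begin{question}
Which incomplete LF-spaces with weak topology support a hypercyclic operator?
\end{question}

Our results on hereditary hypercyclicity leave out this class and one other:
the non-strict LF-spaces with no dense step in which $\XX_{n+1}/\XX_n$ has weak
topology for all large $n$ and is infinite dimensional for infinitely many $n$.
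For the latter, Theorem~\ref{main} decides the existence of a hypercyclic
operator, but we do not know whether the hypotheses of Lemma~\ref{delay} can
be arranged.

\begin{question}
Is there an LF-space which supports a hypercyclic operator but no hereditarily
hypercyclic operator?
\end{question}

\end{document}
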